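\documentclass[11pt, oneside, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}^+}
\newcommand{\conex}{{\mathcal{C}^+_x}}
\newcommand{\CurlyR}{\mathcal{R}}
\newcommand{\Rt}{\tilde{\mathcal{R}}'}
\newcommand{\OpL}{\mathcal{L}}
\newcommand{\Emod}{E_{\mathrm{model},3}}

\title[Radial momentum and Kerr--Vlasov decay]{Radial momentum and decay for the Vlasov equation on the Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the energy bound and the Morawetz estimate of Andersson, Blue, and Joudioux for the massless Vlasov equation outside a Kerr black hole. The energy bound comes from one differential inequality in the radius. The Morawetz estimate comes from the fact that the radial momentum of a photon is monotone on each of at most eight intervals. No multiplier or bootstrap is needed. The energy bound and the refined form of the Morawetz estimate are obtained for all $|a|<M$.
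\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the uniform energy bound and the integrated energy decay estimate for massless Vlasov fields which Andersson, Blue, and Joudioux \cite{ABJ} established on very slowly rotating Kerr spacetimes.

Let $|a|<M$ and $r_+=M+\sqrt{M^2-a^2}$. The Kerr exterior is $\Reals\times(r_+,\infty)\times S^2$, with the metric $g$ given in Boyer--Lindquist coordinates by
\begin{equation}\label{eq:metric}
\Sigma\, g^{\alpha\beta}v_\alpha v_\beta
=\Delta v_r^2-\frac{\big((r^2+a^2)v_t+av_\phi\big)^2}{\Delta}
+v_\theta^2+\Big(\frac{v_\phi}{\sin\theta}+av_t\sin\theta\Big)^2,
\end{equation}
where $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. One has $\sqrt{|g|}=\Sigma\sin\theta$, and the level sets $\Sigma_t$ of $t$ are spacelike Cauchy surfaces.

Let $\cone$ be the bundle of future-directed null vectors, with fibres $\conex$. A function $f:\cone\to[0,\infty)$ solves the massless Vlasov equation if it is constant along the null geodesic flow. Put $\Lambda=v_\theta^2+v_\phi^2/\sin^2\theta$ and
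\[
\di^3x=\sin\theta\,\di r\,\di\theta\,\di\phi,\qquad
\di^4x=\di t\,\di^3x,\qquad
\di^3v=\frac{r^2\sin\theta}{|v_t|}\,\di v^r\di v^\theta\di v^\phi .
\]
The natural measure on $\conex$ is $\di\mu_\conex=r^{-2}\Sigma\,\di^3v$. Define
\[
E[f](t)=\int_{\Sigma_t}\int_\conex
\Big(\frac{(r^2+a^2)^2}{\Delta}v_t^2+\Delta v_r^2+\Lambda\Big)f\,\di^3v\,\di^3x .
\]
The energy used in \cite{ABJ} is $\Emod[f]=E[\,|f|_2]$, where $|f|_2=(M^2v_t^2+\Lambda)^2f$. The refined Morawetz estimate of that paper involves the quantities
\begin{gather*}
q=v_\theta^2+v_\phi^2\cot^2\theta+a^2v_t^2\sin^2\theta,\qquad
\OpL=M^2v_t^2+v_\phi^2+q,\qquad
z=\frac{\Delta}{(r^2+a^2)^2},\\
\CurlyR=-(r^2+a^2)^2v_t^2-4aMrv_tv_\phi+(\Delta-a^2)v_\phi^2+\Delta q,\qquad
\Rt=\partial_r\Big(\frac{(1-\epsilon M^2z)\CurlyR}{(r^2+a^2)^2}\Big).
\end{gather*}
Here $\partial_r$ is taken at fixed $v_t,v_\phi,q$. The parameter $\epsilon$ is a small constant in \cite{ABJ}, and may be any number in $[0,1]$ here. Finally, let
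\[
\kappa=\Big(\frac{M+|a|}{M-|a|}\Big)^{3/2}.
\]

We prove the following two theorems.

\begin{theorem}[Uniformly bounded energy]\label{thm:energy}
There is an absolute constant $C$ such that, whenever $|a|<M$, every smooth solution $f\geq0$ of the massless Vlasov equation satisfies, for all $t\in\Reals$,
\[
E[f](t)\leq C\kappa\,E[f](0),\qquad \Emod[f](t)\leq C\kappa\,\Emod[f](0).
\]
\end{theorem}

\begin{theorem}[Morawetz estimate]\label{thm:morawetz}
For each $\bar r>0$ there are positive constants $C$ and $\bar\epsilon$ such that, whenever $|a|\leq\bar\epsilon M$, every smooth solution $f\geq0$ of the massless Vlasov equation satisfies
\begin{multline}\label{eq:cutoff}
\int_{-\infty}^\infty\int_{\Sigma_t}\int_\conex
\Big(\frac{M\Delta^2}{(r^2+a^2)^2}v_r^2
+\mathbf{1}_{|r-3M|\geq\bar rM}\,\frac{M^2v_t^2+\Lambda}{r}\Big)|f|_2\,\di^3v\,\di^4x\\
\leq C\,\Emod[f](0).
\end{multline}
Moreover, for all $|a|<M$ and with an absolute constant $C$,
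\begin{equation}\label{eq:refined}
\int_{-\infty}^\infty\int_{\Sigma_t}\int_\conex
\Big(\frac{M\Delta^2}{(r^2+a^2)^2}v_r^2|f|_2+r^5(\Rt)^2\OpL f\Big)\di\mu_\conex\,\di^4x
\leq C\kappa\,\Emod[f](0).
\end{equation}
\end{theorem}

Since $\kappa\leq3^{3/2}$ for $|a|\leq M/2$, these contain Theorems 1 and 2 of \cite{ABJ}, with two corrections to the printed statement of the latter. First, the width of the cut-off is measured in units of $M$, as scale invariance requires. Second, the estimate corresponding to \eqref{eq:refined} is printed with the spacetime volume $\di\mu_g$ in place of $\di^4x=\Sigma^{-1}\di\mu_g$. The factor $\Sigma^{-1}$ does occur in the closing argument of \cite[Section 3.4]{ABJ}, and without it the estimate is false even for $a=0$; see Remark \ref{rem:measure}.

The proof in \cite{ABJ} combines the vector-field method for transport equations \cite{FJS} with the hidden-symmetry method of Andersson and Blue \cite{AB}. It constructs an almost Killing timelike multiplier and a radial multiplier, chooses weights which make the bulk term of the latter positive, and couples the two estimates by a bootstrap in $|a|/M$. The main simplification here is that no bulk term needs to have a sign. The radius of a photon obeys Newton's equation, and the Morawetz integral along its path is controlled by the total variation of the radial momentum. To bound this variation, it is enough to count the sign changes of the force. The energy bound is proved first and independently. In both steps the positivity of $f$ allows us to treat one geodesic at a time.

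There has been further work on massless Vlasov fields outside spherically symmetric black holes. On Schwarzschild, Bigorgne \cite{Big} proved a non-degenerate integrated decay estimate and superpolynomial decay, and Bigorgne and Velozo Ruiz \cite{BVR} obtained estimates which include derivatives. Weissenbacher \cite{Wei} treated Reissner--Nordstr\"om by phase space volume estimates. We are not aware of an earlier proof of Theorem \ref{thm:energy} or of \eqref{eq:refined} for all $|a|<M$. For the much harder wave equation, the subextremal range was settled in \cite{DRSR}, and He and Klainerman \cite{HK} have recently extended the method of \cite{AB} to large angular momentum. Our argument relies on the exact integrability of the geodesic flow, and does not apply to waves or to perturbed metrics.

Several of the ingredients are known. The separation of the geodesic equations is due to Carter \cite{Carter}. That the estimates reflect properties of individual null geodesics is pointed out in \cite[Section 3]{ABJ}, and Sbierski \cite{Sb} used the energy of a single geodesic to study localised waves. The quantities $n$ and $p$ below are the momenta along the vector fields called $\widehat T$ and $\widehat R$ in \cite{HK}. The absence of radial oscillations is classical, see for instance \cite{TT,GL}, and we include a proof. The critical points of the radial potential are counted in \cite{DRSR} in order to build multipliers. The view of a Morawetz inequality as a statement about a bounded, monotone radial momentum is explained in \cite[Chapter 1]{Tao}.

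Section \ref{sec:prel} recalls the radial equation and writes the energy and the spacetime integrals as integrals over the set of null geodesics. Section \ref{sec:proof} contains the estimates. The energy of a photon is treated in Section \ref{sec:energy}, its radial momentum in Section \ref{sec:radial}, and the weights of Theorem \ref{thm:morawetz} in Section \ref{sec:weights}. The theorems are deduced in Section \ref{sec:closing}.

\section{Preliminaries}\label{sec:prel}

The constants implicit in $\lesssim$, $\simeq$, and $O(\cdot)$ are absolute. We use freely that $r>M>|a|$ and $\Delta\leq r^2$, so that
\begin{equation}\label{eq:z}
r^2\leq\Sigma\leq r^2+a^2\leq 2r^2,\qquad M^2z\leq1,\qquad
|a|\sqrt z\leq\frac{|a|r}{r^2+a^2}\leq\frac12 .
\end{equation}
Pointwise inequalities extend to the axis by continuity.

\subsection{The Kerr geometry}\label{sec:geometry}

Let
\[
n=-v_t-\frac{av_\phi}{r^2+a^2},\qquad
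p=\frac{\Delta v_r}{r^2+a^2},\qquad
k=\frac{v_\phi}{\sin\theta}+av_t\sin\theta,\qquad
K=v_\theta^2+k^2 .
\]
Thus $K=q+v_\phi^2+2av_tv_\phi$ is Carter's constant. For fixed $v_t,v_\phi,K$, we regard $n$ and
\[
W=zK-n^2=\frac{\CurlyR}{(r^2+a^2)^2}
\]
as functions of $r$, and denote their derivatives by a prime. By \eqref{eq:metric}, one has $z\Sigma g^{\alpha\beta}v_\alpha v_\beta=p^2+W$. Hence, on $\cone$,
\begin{equation}\label{eq:null}
n^2=p^2+zK .
\end{equation}

Up to reparametrisation, the null geodesics are the flow lines of the Hamiltonian
\[
\frac{\Sigma\,g^{\alpha\beta}v_\alpha v_\beta}{2(r^2+a^2)}=\frac{r^2+a^2}{2\Delta}(p^2+W)
\]
on its zero set. The functions $v_t,v_\phi,K$ Poisson commute with each other and with $r$ and $p$. They are therefore conserved, and so is $\OpL$. Since $\{r,p\}=\Delta/(r^2+a^2)$, Hamilton's equations, with parameter $s$, give
\begin{equation}\label{eq:newton}
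\frac{\di r}{\di s}=p,\qquad
\frac{\di p}{\di s}=-\frac12W'(r),\qquad
\frac{\di t}{\di s}=\frac{\Sigma v^t}{r^2+a^2}.
\end{equation}
Direct differentiation gives $W'=z'K-2nn'$, where
\begin{equation}\label{eq:derivatives}
z'=-\frac{2(r^3-3Mr^2+a^2r+a^2M)}{(r^2+a^2)^3},\qquad
n'=\frac{2arv_\phi}{(r^2+a^2)^2}.
\end{equation}

\begin{lemma}\label{lem:pointwise}
On $\cone$ one has $n>0$ and
\begin{gather}
z\Sigma v^t\simeq n,\qquad v_t^2+p^2+z\Lambda\simeq v_t^2+n^2,\label{eq:density}\\
|v_\phi|\leq\frac{r^2+a^2}{r^2}\big(\sqrt K+|a|n\big),\label{eq:vphi}\\
\OpL\simeq M^2v_t^2+\Lambda\simeq K+M^2n^2\simeq K+M^2p^2 .\label{eq:L}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:metric} in $v_t$ gives $z\Sigma v^t=n+azk\sin\theta$. By \eqref{eq:z} and \eqref{eq:null}, the last term is at most $|n|/2$ in absolute value. Since $v^t>0$, it follows that $n>0$ and $z\Sigma v^t\simeq n$. The triangle inequality gives
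\begin{equation}\label{eq:triangle}
\big|\sqrt\Lambda-\sqrt K\big|\leq|av_t| .
\end{equation}
Thus $v_t^2+z\Lambda\simeq v_t^2+zK$, which with \eqref{eq:null} proves \eqref{eq:density}.

Eliminating $v_t$ between the definitions of $k$ and $n$ gives
\[
\frac{\Sigma}{r^2+a^2}v_\phi=k\sin\theta+an\sin^2\theta,
\]
and hence \eqref{eq:vphi}.

The first relation in \eqref{eq:L} holds because $\OpL=(M^2+a^2\sin^2\theta)v_t^2+\Lambda$. For the second, combine \eqref{eq:triangle} with $M|n+v_t|\leq|v_\phi|$, bounding $|v_\phi|$ by $\sqrt\Lambda$ in one direction and by \eqref{eq:vphi} in the other. The third follows from \eqref{eq:null} and $M^2z\leq1$.
\end{proof}

\subsection{The Vlasov equation and the space of null geodesics}\label{sec:liouville}

Let $\Gamma$ be the set of orbits of the geodesic flow in $\cone$. A solution of the Vlasov equation is a function on $\Gamma$. Each orbit lies over $\Sigma_t$ exactly once, so for each $t$ the values of $(r,\theta,\phi,v_r,v_\theta,v_\phi)$ identify $\Gamma$ with the set of nonzero covectors on $\Sigma_t$. In these variables, the evolution in $t$ is the Hamiltonian flow of $-v_t$. By Liouville's theorem, the measure
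\[
\di\gamma=\di r\,\di\theta\,\di\phi\,\di v_r\,\di v_\theta\,\di v_\phi
\]
on $\Gamma$ does not depend on $t$.

\begin{lemma}\label{lem:liouville}
If $f\geq0$ is a solution and $h\geq0$ is a measurable function on $\cone$, then
\begin{align}
E[f](t)&\simeq\int_\Gamma\Big(n+\frac{v_t^2}{n}\Big)\Big|_{\Sigma_t}f\,\di\gamma,\label{eq:Egamma}\\
\int_{-\infty}^\infty\int_{\Sigma_t}\int_\conex hf\,\di\mu_\conex\,\di^4x
&=\int_\Gamma\Big(\int_\gamma\frac{h\,\di s}{r^2+a^2}\Big)f\,\di\gamma .\label{eq:bulkgamma}
\end{align}
\end{lemma}

\begin{proof}
In covariant momenta, the natural measure is $\di\mu_\conex=\di v_r\di v_\theta\di v_\phi/(\sqrt{|g|}\,v^t)$. Therefore
\[
\di^3v\,\di^3x\simeq\di\mu_\conex\,\di^3x=\frac{\di\gamma}{\Sigma v^t}.
\]
The weight in $E$ is $(v_t^2+p^2+z\Lambda)/z$, so \eqref{eq:Egamma} follows from \eqref{eq:density}. Identity \eqref{eq:bulkgamma} follows from Tonelli's theorem and the last equation in \eqref{eq:newton}.
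\end{proof}

\section{The energy and Morawetz estimates}\label{sec:proof}

Define the bulk density
\[
B=Mp^2+r^2|W'| .
\]
By \eqref{eq:newton}, it vanishes precisely on the null geodesics of constant radius. The proof rests on two estimates, valid for every $\gamma\in\Gamma$ and all $|a|<M$:
\begin{subequations}
\begin{align}
\sup_\gamma n&\leq\kappa\inf_\gamma n,\label{eq:core1}\\
\int_\gamma\frac{B\,\di s}{r^2+a^2}&\leq18\sup_\gamma|p| .\label{eq:core2}
\end{align}
\end{subequations}
After proving these, we check that $B$ dominates the weights in Theorem \ref{thm:morawetz}, and integrate over $\Gamma$.

\subsection{The energy of a photon}\label{sec:energy}

\begin{lemma}\label{lem:energy}
Every $\gamma\in\Gamma$ satisfies \eqref{eq:core1}.
\end{lemma}

\begin{proof}
By \eqref{eq:null} and \eqref{eq:z}, one has $\sqrt K+|a|n\leq\frac32n/\sqrt z$. Thus \eqref{eq:derivatives} and \eqref{eq:vphi} give
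\[
\frac{|n'|}{n}\leq\frac{3|a|}{r\sqrt\Delta}
\]
at every radius visited by $\gamma$. These radii form an interval. The right-hand side is the derivative of $3\log G$, where $G=(Mr-a^2+|a|\sqrt\Delta)/r$. Since $G(r_+)=\sqrt{M^2-a^2}$ and $G(\infty)=M+|a|$, the oscillation of $\log n$ along $\gamma$ is at most $\log\kappa$.
\end{proof}

\subsection{The variation of the radial momentum}\label{sec:radial}

\begin{lemma}\label{lem:turning}
Every $\gamma\in\Gamma$ is the union of at most two arcs, on each of which $p$ does not change sign.
\end{lemma}

\begin{proof}
It suffices to exclude that $p$ vanishes at $s_1<s_2$ and nowhere in between. In that case, by \eqref{eq:null} and $n>0$, the function
\[
F(r)=(r^2+a^2)\big(n-\sqrt{zK}\big)=-(r^2+a^2)v_t-av_\phi-\sqrt{K\Delta}
\]
would vanish at the distinct radii $r(s_1)$ and $r(s_2)$, and be positive between them. However, $\sqrt\Delta=\sqrt{(r-M)^2-(M^2-a^2)}$ is increasing and concave for $r>r_+$. Hence $F$ is convex if $v_t\leq0$, and decreasing if $v_t>0$. Either case gives a contradiction.
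\end{proof}

\begin{lemma}\label{lem:variation}
Every $\gamma\in\Gamma$ satisfies \eqref{eq:core2}.
\end{lemma}

\begin{proof}
Consider one of the arcs of Lemma \ref{lem:turning}. Since $r$ is monotone on it,
\[
\int\frac{Mp^2}{r^2}\,\di s\leq\sup_\gamma|p|\int_{r_+}^\infty\frac{M}{r^2}\,\di r\leq\sup_\gamma|p| .
\]
By \eqref{eq:derivatives}, $(r^2+a^2)^3W'$ is a polynomial in $r$ of degree at most three. The arc therefore splits into at most four pieces on which $W'$ does not change sign. On each piece $p$ is monotone and of one sign, so
\[
\int|W'|\,\di s=2\int\Big|\frac{\di p}{\di s}\Big|\,\di s\leq2\sup_\gamma|p| .
\]
Summing gives \eqref{eq:core2}, with the constant $2(1+4\cdot2)=18$.
\end{proof}

\subsection{Comparing the weights}\label{sec:weights}

\begin{lemma}\label{lem:weights}
On $\cone$, for all $|a|<M$, one has $r^5(\Rt)^2\lesssim B\OpL$. For each $\bar r>0$ there are $C>0$ and $\bar\epsilon\in(0,1/2]$ such that $\OpL/r\leq CB$ whenever $|a|\leq\bar\epsilon M$ and $|r-3M|\geq\bar rM$.
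\end{lemma}

\begin{proof}
From \eqref{eq:derivatives}, one has $r^3z'=-2(1-3M/r)+O(a^2/M^2)$ and $r^3|nn'|\leq2|a|n|v_\phi|$. By \eqref{eq:L}, each of $K$ and $Mn|v_\phi|$ is $O(\OpL)$. Thus
\begin{equation}\label{eq:Wprime}
r^3W'=-2\Big(1-\frac{3M}{r}\Big)K+O\Big(\frac{|a|}{M}\Big)\OpL .
\end{equation}

Since $W=-p^2$ on $\cone$, the definition of $\Rt$ gives $\Rt=(1-\epsilon M^2z)W'+\epsilon M^2z'p^2$, so
\[
r^3|\Rt|\lesssim r^3|W'|+M^2p^2 .
\]
The right-hand side is at most $rB$. It is also $O(\OpL)$, by \eqref{eq:Wprime} and \eqref{eq:L}. Multiplying these two bounds proves the first claim.

Next, \eqref{eq:Wprime} and $\OpL\lesssim K+M^2p^2$ give an absolute constant $C_0\geq1$ such that
\[
\Big|1-\frac{3M}{r}\Big|\OpL\leq C_0\Big(rB+\frac{|a|}{M}\OpL\Big).
\]
If $|r-3M|\geq\bar rM$, then $|1-3M/r|\geq\delta$, where $\delta=\bar r/(3+\bar r)$. The second claim follows with $\bar\epsilon=\delta/(2C_0)$ and $C=2C_0/\delta$.
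\end{proof}

\subsection{Closing the argument}\label{sec:closing}

\begin{proof}[Proof of Theorems \ref{thm:energy} and \ref{thm:morawetz}]
Along a geodesic, $v_t$ is constant and, by \eqref{eq:core1}, $n$ changes by a factor of at most $\kappa$. Hence \eqref{eq:Egamma} gives $E[f](t)\lesssim\kappa E[f](0)$. The function $\OpL^2f$ is also a nonnegative solution, and $\OpL^2f\simeq|f|_2$ by \eqref{eq:L}. Applying the same bound to it completes the proof of Theorem \ref{thm:energy}.

Since $|p|\leq n$, the identity \eqref{eq:bulkgamma} and the estimates \eqref{eq:core2}, \eqref{eq:core1}, and \eqref{eq:Egamma} give
\begin{equation}\label{eq:master}
\int_{-\infty}^\infty\int_{\Sigma_t}\int_\conex Bf\,\di\mu_\conex\,\di^4x
\leq18\kappa\int_\Gamma n\big|_{\Sigma_0}\,f\,\di\gamma
\lesssim\kappa\,E[f](0).
\end{equation}
Apply this with $\OpL^2f$ in place of $f$, so that the right-hand side is comparable to $\kappa\Emod[f](0)$. The first term in the integrands of \eqref{eq:cutoff} and \eqref{eq:refined} is $Mp^2|f|_2\lesssim B\OpL^2f$. By Lemma \ref{lem:weights} and \eqref{eq:L}, the second terms are also bounded by multiples of $B\OpL^2f$. Since $\di^3v\leq\di\mu_\conex$, and $\kappa\leq3^{3/2}$ when $|a|\leq\bar\epsilon M$, Theorem \ref{thm:morawetz} follows.
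\end{proof}

\begin{remark}
The energy of $f$ with respect to the normal vector field $T_\perp=-\nabla t/|g^{tt}|$ is $\int_\Gamma (v^t/|g^{tt}|)f\,\di\gamma$. Since $z\Sigma|g^{tt}|=1-a^2z\sin^2\theta\simeq1$, it is comparable to $\int_\Gamma nf\,\di\gamma$. By \eqref{eq:core1} and the first inequality in \eqref{eq:master}, both theorems also hold with this energy in place of $E$.
\end{remark}

\begin{remark}\label{rem:measure}
The measure $\di^4x$ in \eqref{eq:refined} cannot be replaced by $\di\mu_g$. Take $a=0$ and nonzero smooth data with compact support in $\{r>3M,\ p>0\}$, so that the energy is finite. Along the corresponding geodesics, for $t\geq0$, one has $\di p/\di s=(r-3M)K/r^4\geq0$ and $\di r/\di t=(1-2M/r)p/n$ with $n$ constant. Hence $p$ stays bounded below and $r\to\infty$. With the extra factor $\Sigma=r^2$, the first term of \eqref{eq:refined} would contribute at least $M\OpL^2\int p\,\di r=\infty$ to the inner integral in \eqref{eq:bulkgamma}, for each of these geodesics.
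\end{remark}

\end{document}
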